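\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}

\title{Topological generation of free unitary and orthogonal groups\\ by one infinitesimal rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chirvasitu's theorem that $U_N$ and $U^+_{N-1}$ topologically generate the free unitary group $U^+_N$ for all $N\ge 3$. It consists of differentiating one rotation and observing that a matrix of zeros and ones is triangular. All ranks are treated at once, $U_N$ may be replaced by a circle, and the same words prove the corresponding statement for $O^+_N$. We also recover the applications to residual finiteness and to generation by tori.
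\end{abstract}

\section*{Introduction}

Several approximation properties pass to a compact quantum group from quantum subgroups that generate it. This principle was put to work in \cite{bcv,chi-rfd}, and the terminology comes from the first of these papers.

\begin{definition}
Two quantum subgroups $H,K$ of a compact quantum group $G$ {\it topologically generate} it if the only Hopf $*$-ideal of $\cO(G)$ vanishing in both $\cO(H)$ and $\cO(K)$ is zero. We then write $G=\langle H,K\rangle$.
\end{definition}

For the free unitary groups, induction on the rank is made possible by the following result.

\begin{theorem}[Chirvasitu]\label{th.chi}
If $N\ge 3$, then $U^+_N=\langle U_N,\ U^+_{N-1}\rangle$.
\end{theorem}

The only earlier proof known to us comes in two parts. The range $N\ge 4$ is \cite[Lemma 3.13 and Remark 3.14]{chi-rfd}. For $N=3$, \cite[Proposition 2.1]{chi-top} reworks that argument, varying a decomposition of $\bC^N$ into a hyperplane and a line until the line falls into the hyperplane (on this step, see Remark \ref{re.det}). The orthogonal analogue for $N\ge 4$ is due to Brannan, Collins and Vergnioux \cite[Theorem 4.1]{bcv}.

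The proof in this note needs neither a distinction between ranks nor a degeneration. It imports just two standard facts, which also underlie the earlier proofs: generation can be tested on invariant forms, and the invariant forms of a free quantum group are spanned by non-crossing pairings. It also yields more:
\begin{itemize}
\item the group $U_N$ can be replaced by the rotations of a single real plane;
\item the orthogonal statement holds for all $N\ge 3$, by the same argument.
\end{itemize}

Splitting an invariant form along a hyperplane, and normalizing it to vanish there, is taken from \cite{chi-rfd,chi-top}. Using a plane rotation to reach a linear independence problem for pairs and singletons goes back to \cite[Section 4]{bcv}. What we add is that one singleton suffices, and that with one singleton the classical leading-term proof of independence for non-crossing pairings still works in dimension two.

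Section \ref{se.prel} states the two standard facts. The entire proof of Theorem \ref{th.chi} is Lemma \ref{le.ind} and the argument following it. The remainder, \S\ref{subse.rf} and Section \ref{se.tori}, derives the applications found in \cite{chi-top}. No result of that paper is assumed.

\section{Preliminaries}\label{se.prel}

A compact quantum group $G$ is described by its CQG algebra $\cO(G)$ \cite{dk}, and its quantum subgroups by the Hopf $*$-algebra quotients of $\cO(G)$.

\begin{example}
The algebra $\cO(U^+_N)$ is the universal $*$-algebra on the entries of an $N\times N$ matrix $u$ such that $u^+:=(u_{ij})$ and $u^-:=(u^*_{ij})$ are unitary, with $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ \cite{vdw}. Imposing $u^+=u^-$ gives $O^+_N$, and abelianizing gives $U_N$ and $O_N$. The inclusions $U^+_{N-1}\le U^+_N$ and $O^+_{N-1}\le O^+_N$ send $u$ to $\mathrm{diag}(u',1)$, where $u'$ is the generating matrix in rank $N-1$.
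\end{example}

Let $e_1,\dots,e_N$ be the standard basis of $\bC^N$, and put $[k]=\{1,\dots,k\}$.

\begin{definition}
Let $G\le U^+_N$ and $\varepsilon\in\{+,-\}^k$. A $k$-linear form $f$ on $\bC^N$ is {\it $G$-invariant of type $\varepsilon$} if it intertwines $u^{\varepsilon_1}\otimes\dots\otimes u^{\varepsilon_k}$ with the trivial representation of $G$. Explicitly, for all $j_1,\dots,j_k$,
\begin{equation}\label{eq.inv}
\sum_{i_1,\dots,i_k} f(e_{i_1},\dots,e_{i_k})\,u^{\varepsilon_1}_{i_1j_1}\cdots u^{\varepsilon_k}_{i_kj_k}=f(e_{j_1},\dots,e_{j_k})\,1\quad\text{in }\cO(G).
\end{equation}
\end{definition}

The first fact is \cite[Proposition 3.5 and Remark 3]{bcv}, with fixed vectors replaced by their adjoints.

\begin{proposition}\label{pr.crit}
Let $H,K\le G\le U^+_N$. Then $G=\langle H,K\rangle$ if and only if, in each type, every form invariant under both $H$ and $K$ is invariant under $G$.
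\end{proposition}

A partition $\pi$ of a finite set $I\subset\bN$ into pairs is {\it non-crossing} if it has no two pairs $\{a,c\}$, $\{b,d\}$ with $a<b<c<d$. In every dimension it defines a form in the vector variables $(v_i)_{i\in I}$, namely
\[
\delta_\pi=\prod_{\{i,j\}\in\pi} v_i\cdot v_j,
\]
where the dot is the standard bilinear product. The second fact is due to Banica \cite{ban-o,ban-un}; see also \cite{bc}.

\begin{theorem}\label{th.ban}
Let $N\ge 2$. The space of $O^+_N$-invariant $k$-linear forms is the span of the $\delta_\pi$ over the non-crossing pairings $\pi$ of $[k]$. The space of $U^+_N$-invariant forms of type $\varepsilon$ is the span of those for which every pair of $\pi$ joins opposite signs of $\varepsilon$.
\end{theorem}

\section{Raising the rank by a rotation}\label{se.main}

Write $\bC^N=W\oplus\bC e$, with $W=\bC^{N-1}$ and $e=e_N$, and let $\sigma(v)$ be the sum of the coordinates of a vector $v$. The formulas
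\[
Xw=\sigma(w)\,e\quad(w\in W),\qquad Xe=-(e_1+\dots+e_{N-1})
\]
define a real antisymmetric matrix of rank two, so $C=\exp(\bR X)$ is a circle in $SO_N$. Since $C\le U_N$, the next statement contains Theorem \ref{th.chi}.

\begin{theorem}\label{th.main}
If $N\ge 3$, then
\[
U^+_N=\langle C,\ U^+_{N-1}\rangle\quad\text{and}\quad O^+_N=\langle C,\ O^+_{N-1}\rangle.
\]
\end{theorem}

We need one observation about pairings that leave a point out.

\begin{lemma}\label{le.ind}
Let $\dim W\ge 2$ and let $I\subset\bN$ be finite. The forms $\sigma(v_p)\,\delta_\pi$ on $W$, where $p\in I$ and $\pi$ is a non-crossing pairing of $I\setminus\{p\}$, are linearly independent.
\end{lemma}

\begin{proof}
We may take $I=[m]$. Call a pair $i<j$ of $\pi$ {\it long} if $i<p<j$, and {\it short} otherwise. The points between $i$ and $j$ other than $p$ are paired among themselves, so $j-i$ is even for long pairs and odd for short ones.

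Given $y\in\{0,1\}^m$, put $v_i=e_1$ if $i+y_i$ is odd and $v_i=e_2$ if it is even. Then $\sigma(v_p)\delta_\pi$ equals $1$ if $y_i=y_j$ on all long pairs and $y_i\ne y_j$ on all short pairs, and equals $0$ otherwise. The lexicographically first $y$ giving $1$ is therefore the indicator function of the set $R$ of right ends of short pairs.

The set $R$ determines $(p,\pi)$. If $R$ is empty, then $p$ is the midpoint and each other $i$ is paired with $m+1-i$. If not, $\min R$ is paired with its predecessor, since a short pair encloses only short pairs; delete these two points and induct. So our forms, as functions of $y$, have their first non-zero values in distinct places, and are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Let $G_N$ stand for $U^+_N$ or $O^+_N$, and let $f$ be a $k$-linear form of type $\varepsilon$ invariant under $C$ and $G_{N-1}$. By Proposition \ref{pr.crit}, we must show that $f$ is $G_N$-invariant. The matrices $\exp(tX)$ are real, so they act in the same way in slots of either sign. Differentiating at $t=0$ gives
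\begin{equation}\label{eq.der}
\sum_{p=1}^k f(v_1,\dots,Xv_p,\dots,v_k)=0.
\end{equation}

For $I\subseteq[k]$, let $f_I$ be the form in the variables $v_i\in W$, $i\in I$, obtained by putting $e$ in all other slots of $f$. These forms determine $f$. Setting $u=\mathrm{diag}(u',1)$ in \eqref{eq.inv} shows that $f_I$ is $G_{N-1}$-invariant of type $\varepsilon|_I$, so it is a combination of non-crossing pairings as in Theorem \ref{th.ban}. For $I=[k]$ the same combination, read on $\bC^N$, is $G_N$-invariant. Subtracting it from $f$, we may assume that $f_{[k]}=0$. We claim that now $f=0$.

If not, choose $J$ of largest size with $f_J\ne 0$, and enlarge it by one point to a set $I\subseteq[k]$. In \eqref{eq.der} take $v_i\in W$ for $i\in I$ and $v_i=e$ elsewhere. Since $Xe\in W$, a term with $p\notin I$ is a value of $f_{I\cup\{p\}}$, which is zero. What remains is
\begin{equation}\label{eq.key}
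\sum_{p\in I}\sigma(v_p)\,f_{I\setminus\{p\}}=0.
\end{equation}
By Lemma \ref{le.ind}, every $f_{I\setminus\{p\}}$ vanishes. One of them is $f_J$, a contradiction.
\end{proof}

\begin{example}
For $m=3$, the forms of Lemma \ref{le.ind} are
\[
\sigma(v_2)\,(v_1\cdot v_3),\qquad \sigma(v_1)\,(v_2\cdot v_3),\qquad \sigma(v_3)\,(v_1\cdot v_2).
\]
They first take the value $1$ at $y=000$, $001$ and $010$ respectively.
\end{example}

\begin{remark}\label{re.det}
The degeneration in \cite{chi-top} is applied to one component $f_J$ at a time, and this step appears to us to need further justification. For $N=3$, the form
\[
f=\det(v_i\cdot v_j)_{i\in\{1,3,5\},\ j\in\{2,4,6\}}
\]
is $U_3$-invariant of alternating type and vanishes on $W$. Yet
\[
f_{\{1,2,3,4\}}=(v_1\cdot v_2)(v_3\cdot v_4)-(v_1\cdot v_4)(v_2\cdot v_3)
\]
is a non-zero combination of non-crossing pairings. The failure of $U^+_2$-invariance shows only in other components, such as $f_{\{2,3,5,6\}}$. In the proof above, it is \eqref{eq.key} that ties different components together.
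\end{remark}

\subsection{Finiteness properties}\label{subse.rf}

For $G\le U^+_N$, the dual $\widehat G$ is called {\it residually finite} if the finite-dimensional $*$-representations of $\cO(G)$ separate its elements. The following consequence is drawn exactly as in \cite{chi-top}.

\begin{corollary}
For $N\ge 2$, the duals of $U^+_N$ and $O^+_N$ are residually finite, have the Kirchberg factorization property, and are hyperlinear.
\end{corollary}

\begin{proof}
Residual finiteness holds for the duals of $U^+_2$ \cite[Lemma 3.9]{chi-rfd} and of the circle, and it passes from $\widehat H$ and $\widehat K$ to the dual of $\langle H,K\rangle$ \cite[Corollary 2.16]{chi-rfd}. Theorem \ref{th.main} thus gives it for every $\widehat{U^+_N}$. In each rank, the unitary and orthogonal assertions are equivalent \cite[Proposition 3.8]{chi-rfd}. Finally, residual finiteness implies the factorization property \cite[Theorem 2]{bbcw}, which implies hyperlinearity \cite[Remark 2.11]{bw}.
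\end{proof}

\section{An application to the diagonal tori}\label{se.tori}

Let $F_N$ be the free group on $g_1,\dots,g_N$. The map $u\mapsto\mathrm{diag}(g_1,\dots,g_N)$ defines a quantum subgroup $\bT^+_N=\widehat{F_N}$ of $U^+_N$. Adding the relations $g_i^2=1$ defines $T^+_N\le O^+_N$. The next statement combines \cite[Theorems 3.1 and 3.3]{chi-top}. We keep the induction used there, and give a direct proof of its first step.

\begin{theorem}
If $N\ge 2$, then $U^+_N=\langle U_N,\bT^+_N\rangle$ and $O^+_N=\langle O_N,T^+_N\rangle$.
\end{theorem}

\begin{proof}
{\bf The case $N\ge 3$.} A quantum subgroup containing $U_N$ and $\bT^+_N$ contains $U^+_{N-1}$ by induction, so it is $U^+_N$ by Theorem \ref{th.main}. The orthogonal case is identical.

{\bf The case $N=2$.} The unitary assertion is Proposition \ref{pr.two} below. Let $f$ be invariant under $O_2$ and $T^+_2$, and give it the alternating type. A word that is trivial in $\bZ_2*\bZ_2$ can be erased by cancelling adjacent equal letters, so with alternating exponents it is trivial in $F_2$. Hence $f$ is $\bT^+_2$-invariant. In particular it is invariant under the diagonal unitary matrices, which generate $U_2$ together with $O_2$. By the unitary assertion $f$ is invariant under $U^+_2$, and so under $O^+_2$.
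\end{proof}

\subsection{Walks on a tree}

\begin{proposition}\label{pr.two}
We have $U^+_2=\langle U_2,\bT^+_2\rangle$.
\end{proposition}

\begin{proof}
Let $f\ne 0$ be a form of type $\varepsilon$ invariant under both subgroups. Regard a tuple $(e_{i_1},\dots,e_{i_k})$ as the walk $w$ in the Cayley tree of $F_2$ that starts at $1$ and has steps $g_{i_1}^{\varepsilon_1},\dots,g_{i_k}^{\varepsilon_k}$. Call the steps $g_1,g_2^{-1}$ {\it forward} and the steps $g_2,g_1^{-1}$ {\it backward}. Let $w^q$ be the walk obtained by switching the index $i_q$. Invariance under $\bT^+_2$ says that $f$ is supported on closed walks. Invariance under the matrix unit $E_{21}$ in the complexified Lie algebra of $U_2$ says that, for every walk $w$,
\begin{equation}\label{eq.walk}
\sum_{q\text{ forward in }w}\varepsilon_q\,f(w^q)=0.
\end{equation}

The edges of the tree are partitioned into bi-infinite lines that read $\cdots g_1g_2^{-1}g_1g_2^{-1}\cdots$ in the forward direction. For such a line $L$, let $\tau_L\in F_2$ be the element whose left action shifts $L$ two steps forward. It determines $L$, which is its axis. Switching a step on $L$ from backward to forward keeps that step on $L$ and translates the rest of the walk by $\tau_L$.

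Order the walks lexicographically, reading from the last step to the first, with backward preceding forward. Let $w$ be the least walk with $f(w)\ne 0$. We claim that every step of $w$ leading away from $1$ is forward.

Suppose instead that step $p$ is backward and leads away from $1$. Let $L$ be its line, and $B$ the set of $q\le p$ such that step $q$ lies on $L$. Step $p$ ends behind the vertex of $L$ nearest to $1$, so the number $r$ of forward steps in $B$ satisfies $2r<|B|$. For $A\subseteq B$, let $w_A$ be the walk that is forward on $A$, backward on $B\setminus A$, and has the indices of $w$ elsewhere. Among its first $p$ steps, those on $L$ are still the ones in $B$, and it ends at $\tau_L^{|A|-r}$.

Apply \eqref{eq.walk} to $w_A$ with $|A|=r+1$. A term with $q>p$ vanishes because $(w_A)^q<w$. A term with $q\in[p]\setminus B$ vanishes because step $q$ lies on a line $L'\ne L$, so that $(w_A)^q$ ends at $\tau_{L'}^{-1}\tau_L\ne 1$. Thus the function $\phi(S)=f(w_S)\prod_{q\in S}\varepsilon_q$ on $r$-element subsets of $B$ is killed by the raising operator
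\[
(D\phi)(A)=\sum_{q\in A}\phi(A\setminus\{q\}).
\]
On functions of $r$-element subsets, a direct count gives the familiar $\mathfrak{sl}_2$ relation $D^*D-DD^*=|B|-2r$. As this number is positive, $D$ is injective there. So $\phi=0$ and $f(w)=0$, a contradiction which proves the claim.

Now pair each step of $w$ leading away from $1$ with the next step along the same edge. This is a non-crossing pairing $\pi$ joining opposite signs, and $\delta_\pi(w)=1$. By the claim, $w$ is backward at the right end of every pair. Two walks in the support of $\delta_\pi$ last differ at a right end, so $w$ is the least walk in that support. Hence $f-f(w)\delta_\pi$ is supported on walks greater than $w$. Repeating this finitely many times writes $f$ as a combination of $U^+_2$-invariant forms, and Proposition \ref{pr.crit} applies.
\end{proof}

\end{document}
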